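\documentclass{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\begin{document}
\title{A short proof of the Wiegmann--Zabrodin formula for polygons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider the Dirichlet Laplacian $\Delta_D$ of a plane polygon with moving vertices. For convex polygons, Kokotov and Korikov expressed the variation of $\log\det\Delta_D$ as a regularized boundary integral of a Schwarzian derivative plus explicit corner terms. We derive their formula from the domain monotonicity of the heat kernel and one Laplace transform, which reduces to a geometric series. All deformations are treated at once, and convexity is not needed.
\end{abstract}

\maketitle

\section{Introduction}
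For a simply connected plane domain with smooth boundary, the dependence of the $\zeta$-regularized determinant of the Dirichlet Laplacian on the domain is well understood. The Alvarez formula \cite{Al} expresses the determinant through the Riemann map. Wiegmann and Zabrodin \cite{WZ} wrote its variation as a boundary integral involving the Schwarzian derivative of this map.

Polygons are harder, because changing an angle makes the conformal factor singular. Aurell and Salomonson \cite{AS,AS2} found the determinant of a polygon by partly heuristic arguments. Kokotov and Korikov \cite{KK} proved the analogue of the Wiegmann--Zabrodin formula for convex polygons. They study the resolvent on the conical double of the polygon, with different arguments for bending, shifting and rotating a side, and then justify differentiating the analytically continued $\zeta$-function. Recently Kalvin \cite{Ka} proved the Aurell--Salomonson formula, as a case of a result on surfaces of constant curvature. He combines a relative gluing formula, the L\"uck--Vishik theorem on analytic torsion and his earlier formula for conical spheres. This gives the determinant itself; to reach the formula of \cite{KK} from it, one would still have to differentiate and identify the result with a boundary integral.

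Our aim is an elementary proof of the formula of \cite{KK}. As in \cite{KK}, we start from Hadamard's formula for the eigenvalues. It expresses the variation of the heat trace through a function $b$ on the boundary, the double normal derivative of the heat kernel. The point is that $b$ \emph{increases with the domain}, and that the time integral of its increment is a difference of Schwarzian derivatives. One identity thus produces the main term of the formula and also bounds, in $L^1$, the error made in replacing the polygon by a wedge. So no parametrix is needed. For the wedge, the Laplace transform of $b$ is an elementary function, and it yields the corner terms.

The identity just mentioned is known in probability. It is the formula of Lawler, Schramm and Werner for the mass of the Brownian bubbles that leave a subdomain; see \cite[(7.2)]{LSW}, \cite[\S3.4]{LW}, and \cite[\S5.1]{LVWW} for a treatment by Green functions. We give an analytic proof. For the relation between Brownian loops and determinants see \cite[\S3]{Du}. Comparison with a wedge is a classical device \cite{Kac,BS}, and both it and the cut-off in time used below occur in \cite[\S3]{AS}.

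The proof applies to all angles in $(0,2\pi)$. Hence the restriction to moving vertices with angles less than $\pi$, whose necessity is left open in \cite{KK}, can be dropped.

\section{Hadamard formula and statement of the theorem}
\subsection*{Deformations and the Hadamard formula.}
Let $P=P_t\subset\mathbb C$, $|t|<t_0$, be the interior of a simple closed polygonal line whose vertices $x_1,\dots,x_n$ are $C^1$ functions of $t$. Let $\alpha_i\in(0,2\pi)$ be the interior angles, and write $\delta=d/dt$. All our claims are local in $t$, so we decrease $t_0$ when convenient. Constants $C$ do not depend on $t$.

Let $A$ be the velocity field of the deformation and $\nu$ the outward unit normal. The normal velocity $v=A\cdot\nu$ of $\partial P$ depends only on the motion of the vertices. Cut each side at its midpoint. On each of the $2n$ \emph{half-sides}, let $r\in(0,\ell)$ be the distance to the adjacent vertex. Then
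\begin{equation}\label{v}
v=v_0+\theta r,
\end{equation}
where $\theta$ is the angular velocity with which the half-side turns outwards about that vertex. The numbers $\ell,v_0,\theta$ are continuous in $t$, and $\delta\alpha_i$ is the sum of the two values of $\theta$ at $x_i$.

Let $\lambda_1\le\lambda_2\le\dots$ be the eigenvalues of the Dirichlet Laplacian $\Delta_D=-4\partial_x\partial_{\bar x}$ in $P$. We use Hadamard's formula in the following form. The standard proof is included in the Appendix, so as to cover reentrant corners.

\begin{lemma}\label{hadamard}
The functions $\log\lambda_j$ are Lipschitz in $t$, uniformly in $j$. For almost every $t$ there is an orthonormal basis of real eigenfunctions $u_j$ such that
\begin{equation}\label{had}
\delta\lambda_j=-\int_{\partial P}(\partial_\nu u_j)^2\,v\,dl\qquad(j=1,2,\dots).
\end{equation}
\end{lemma}

\subsection*{The main result.}
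Put $\det\Delta_D=e^{-\zeta'(0)}$, where $\zeta(s)$ is the continuation of $\sum\lambda_j^{-s}$. Let $x\mapsto z(x)$ map $P$ conformally onto the upper half-plane, and let $\{z,x\}$ be its Schwarzian derivative. Orient $\partial P$ counterclockwise and put $\hat\nu=-i\,dx/dl$.

The symbol $\mathscr H\!\int$ denotes Hadamard's finite part. One removes the $\epsilon$-neighborhoods of the vertices (of $0$, for an integral over a half-line or an interval), discards the terms that diverge like powers of $\epsilon$ or $\log\epsilon$, and lets $\epsilon\to0$. Finally, $\gamma$ is Euler's constant.

\begin{theorem}[\cite{KK} for convex $P$]\label{thm}
The function $t\mapsto\log\det\Delta_D$ is of class $C^1$, and
\begin{equation}\label{main}
\delta\log\det\Delta_D=\frac1{6\pi}\Im\,\mathscr H\!\!\int_{\partial P}\{z,x\}(A\cdot\nu)\hat\nu\,dx
+\frac{\gamma}{12}\sum_{i=1}^n\Big(\frac\pi{\alpha_i}-\frac{\alpha_i}\pi\Big)\frac{\delta\alpha_i}{\alpha_i}
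-\sum_{i=1}^n\mathscr K(\alpha_i)\,\delta\alpha_i,
\end{equation}
where
\begin{equation}\label{K}
\mathscr K(\alpha)=\frac{\pi}{8\alpha^2}\,\mathscr H\!\!\int_0^\infty\frac{\coth(y/2)\,dy}{\sinh^2(\pi y/2\alpha)}
+\Big(\frac\pi\alpha-\frac\alpha\pi\Big)\frac{\log2}{12\alpha}+\frac1{24\pi}.
\end{equation}
\end{theorem}

Section \ref{s:compare} contains the identity for the Schwarzian derivative, and Section \ref{s:wedge} the computation for a wedge. They are put together in Section \ref{s:proof}.

\section{Comparing two domains along a common side}\label{s:compare}
Let $\Omega$ be a wedge or a Jordan domain with piecewise smooth boundary. Let $H_\Omega(\tau,x,y)$ be its Dirichlet heat kernel and $z$ a conformal map of $\Omega$ onto the upper half-plane. Both extend by reflection across straight parts of $\partial\Omega$. At a point $x$ inside such a part, put
\[
b_\Omega(\tau,x)=\partial_{\nu(x)}\partial_{\nu(y)}H_\Omega(\tau,x,y)\big|_{y=x},
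\qquad S_\Omega(x)=\{z,x\}\Big(\frac{dx}{dl}\Big)^2 .
\]
Thus $S_\Omega$ is the Schwarzian derivative of $z$ with respect to arc length. It is real and does not depend on the choice of $z$. Both $b_\Omega$ and $S_\Omega$ are invariant under isometries of the plane, reflections included. On $\partial P$ we have
\begin{equation}\label{real}
\Im\big(\{z,x\}\hat\nu\,dx\big)=-S_P\,dl.
\end{equation}

Since $b_\Omega(\tau,x)=\lim_{h\to+0}h^{-2}H_\Omega(\tau,x-h\nu,x-h\nu)$, the domain monotonicity of the heat kernel gives
\begin{equation}\label{mono}
0\le b_U(\tau,x)\le b_\Omega(\tau,x)\quad\text{if $U\subset\Omega$ and the two domains coincide near $x$.}
\end{equation}

\begin{lemma}[cf.\ \cite{LSW}]\label{bubble}
Let $U\subset\Omega$ be domains as above, with $U$ bounded. Suppose that a disk $B$ centered at $x_0$ meets both of them in the same half-disk $B_+$. Then
\[
\int_0^\infty(b_\Omega-b_U)(\tau,x_0)\,d\tau=\frac1{6\pi}\big(S_\Omega(x_0)-S_U(x_0)\big).
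\]
\end{lemma}

\begin{proof}
We may assume that the diameter of $B_+$ is real and that $z(x_0)\ne\infty$. The Green function of $\Omega$ is
\[
G_\Omega(x,y)=\int_0^\infty H_\Omega(\tau,x,y)\,d\tau=\frac1{4\pi}\log\Big(1+\frac{4\,\Im z(x)\,\Im z(y)}{|z(x)-z(y)|^2}\Big).
\]
For real $x\ne y$ near $x_0$, Taylor's formula gives
\[
\partial_{\nu(x)}\partial_{\nu(y)}G_\Omega=\frac{z'(x)z'(y)}{\pi(z(x)-z(y))^2}
=\frac1{\pi(x-y)^2}+\frac{S_\Omega(x)}{6\pi}+O(x-y).
\]
The same holds for $U$, and the poles cancel in the difference. So it suffices to show that the time integral of $D=H_\Omega-H_U\ge0$ is smooth near $(x_0,x_0)$ and can be differentiated under the integral sign.

Extend $D$ from $B_+\times B_+$ to $B\times B$ by odd reflection in each variable, and by zero to $\tau\le0$. As $\tau\to+0$,
\[
\iint_{U\times U}D\le\operatorname{Area}(U)-\iint_{U\times U}H_U\longrightarrow0 .
\]
Hence $D$ is a distributional, and therefore smooth, solution of the heat equation $2\partial_\tau D=(\nabla_x^2+\nabla_y^2)D$ in $\mathbb R\times B\times B$. It is integrable there, because $G_\Omega$ is integrable on $B_+\times B_+$ (decrease $B$ if necessary). By the interior estimates for the heat equation \cite[\S2.3.3]{Ev}, each derivative of $D(\tau,\cdot,\cdot)$ is bounded, in a fixed neighborhood of $(x_0,x_0)$, by a constant times $\|D\|_{L^1((\tau-1,\tau)\times B\times B)}$. This bound is integrable in $\tau$.
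\end{proof}

\section{Shifting and rotating a side of a wedge}\label{s:wedge}
\subsection*{The Laplace transform of $b_W$.}
Let $W=\{0<\arg x<\alpha\}$ and $p=\pi/\alpha>1/2$. Taking $z=x^p$, we get $S_W(r)=(1-p^2)/2r^2$ for $r>0$. Separation of variables gives the classical formula \cite[Ch.~XIV]{CJ}
\[
H_W(\tau,re^{i\varphi},r'e^{i\varphi'})=\frac{e^{-(r^2+r'^2)/4\tau}}{\alpha\tau}\sum_{k\ge1}I_{kp}\Big(\frac{rr'}{2\tau}\Big)\sin kp\varphi\,\sin kp\varphi' .
\]
The modified Bessel functions $I_{kp}$ decay faster than exponentially in $k$, so we may differentiate termwise:
\begin{equation}\label{bW}
b_W(\tau,r)=\frac{1-f(r^2/2\tau)}{4\pi\tau^2},\qquad\text{where}\quad
1-f(w)=\frac{2p\,e^{-w}}{w}\sum_{k\ge1}(kp)^2I_{kp}(w).
\end{equation}
For the upper half-plane, the method of images gives $b=1/4\pi\tau^2$. This half-plane either contains $W$ or is contained in it. By \eqref{mono}, \emph{the function $f$ does not change sign}.

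For $y>0$ put $\sigma=\cosh y-1$. We have $\int_0^\infty e^{-w\cosh y}I_\mu(w)\,dw/w=e^{-\mu y}/\mu$ for $\mu>0$ \cite[\S13.2]{Wa}. Therefore $\int_0^\infty(1-f)e^{-\sigma w}dw=2p^2\sum_{k\ge1}ke^{-kpy}$, that is,
\begin{equation}\label{L}
L(y):=\int_0^\infty f(w)e^{-\sigma w}\,dw=\frac1{2\sinh^2(y/2)}-\frac{p^2}{2\sinh^2(py/2)} .
\end{equation}

\subsection*{Moments of $f$.}
As $y\to0$, we have $L=\frac{p^2-1}6-\frac{p^4-1}{60}\sigma+O(\sigma^2)$. Since $f$ has constant sign, monotone convergence and Tonelli's theorem give
\begin{equation}\label{moments}
\int_0^\infty\! f\,dw=\frac{p^2-1}6,\qquad \int_0^\infty\! wf\,dw=\frac{p^4-1}{60},\qquad
\int_0^\infty\!\frac{f\,dw}{\sqrt w}=\sqrt{\frac2\pi}\int_0^\infty\! L(y)\cosh\frac y2\,dy .
\end{equation}
The last equality is \eqref{L} integrated against $d\sigma/\sqrt{\pi\sigma}$. Its right-hand side is finite and continuous in $p$ because $p>1/2$. In particular $f(w)\log w$ is integrable.

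Next, integrate \eqref{L} over $y>\epsilon$ against $d\sigma/\sigma=\coth(y/2)\,dy$. The function $E_1(u)=\int_u^\infty e^{-s}ds/s$ satisfies $|E_1(u)+\gamma+\log u|\le u$ for all $u>0$. Hence
\[
\int_\epsilon^\infty L(y)\coth\frac y2\,dy=\int_0^\infty f(w)E_1\big(w(\cosh\epsilon-1)\big)\,dw
=-\int_0^\infty f(w)\Big(\gamma+\log\frac{w\epsilon^2}2\Big)dw+o(1).
\]
The first term of \eqref{L} contributes $\frac12\sinh^{-2}(\epsilon/2)=2\epsilon^{-2}-\frac16+o(1)$ to the left-hand side. Taking finite parts, we find
\[
\int_0^\infty f(w)\Big(\gamma+\log\frac w2\Big)dw=\frac16+\frac{p^2}2\,\mathscr H\!\!\int_0^\infty\frac{\coth(y/2)\,dy}{\sinh^2(py/2)} .
\]
Add $2\log2\int_0^\infty f\,dw$, divide by $4\pi$ and compare with \eqref{K}. The result is
\begin{equation}\label{logmoment}
\frac1{4\pi}\int_0^\infty f(w)(\gamma+\log2w)\,dw=\mathscr K(\alpha).
\end{equation}

\subsection*{From a cut-off in time to a cut-off in space.}
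We write $\operatorname{Sing}(\eta)$ for any linear combination of $\eta^{-1}$, $\eta^{-1/2}$ and $\gamma+\log\eta$.

\begin{lemma}\label{wedge}
For $\eta>0$, the function $b_W$ is integrable on $(\eta,\infty)\times(0,\ell)$. If $v=v_0+\theta r$, then
\[
\int_0^\ell\!\!\int_\eta^\infty b_W\,v\,d\tau\,dr=\operatorname{Sing}(\eta)+\frac1{6\pi}\,\mathscr H\!\!\int_0^\ell S_W\,v\,dr
+\theta\Big[\mathscr K(\alpha)-\frac{\gamma}{12\alpha}\Big(\frac\pi\alpha-\frac\alpha\pi\Big)\Big]+O(\eta).
\]
The coefficients of $\operatorname{Sing}(\eta)$ are continuous in $(\alpha,\ell,v_0,\theta)$, and the remainder is locally uniform in these parameters.
\end{lemma}

\begin{proof}
For $\epsilon>0$ put
\begin{equation}\label{J}
J(\epsilon)=\int_\epsilon^\ell\frac{v\,dr}{r^2}=\frac{v_0}\epsilon+\mathscr H\!\!\int_0^\ell\frac{v\,dr}{r^2}-\theta\log\epsilon .
\end{equation}
Use \eqref{bW}, substitute $w=r^2/2\tau$ for $\tau$, and integrate in $r$ first:
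\[
\int_0^\ell\!\!\int_\eta^\infty b_W\,v\,d\tau\,dr=\frac1{4\pi\eta}\int_0^\ell v\,dr-\frac1{2\pi}\int_0^{\ell^2/2\eta}f(w)\,J\big(\sqrt{2\eta w}\big)\,dw .
\]
The integrals converge absolutely since $f/\sqrt w$ is integrable; the case $v=1$ gives the first claim. For $\epsilon\ge\ell$ we have $|J(\epsilon)|\le C\epsilon^2$. Since $wf$ is integrable, extending the last integral to $(0,\infty)$ changes it by $O(\eta)$.

Now insert the three terms of \eqref{J}. By \eqref{moments}, the first contributes a multiple of $\eta^{-1/2}$, and the second contributes $\frac1{6\pi}\mathscr H\!\int_0^\ell S_Wv\,dr$. By \eqref{logmoment}, the third contributes
\[
\frac\theta{4\pi}\int_0^\infty f(w)\log(2\eta w)\,dw=\theta\Big[\frac{p^2-1}{24\pi}(\gamma+\log\eta)+\mathscr K(\alpha)-\gamma\,\frac{p^2-1}{12\pi}\Big].
\]
It remains to note that $(p^2-1)/\pi=(\pi/\alpha-\alpha/\pi)/\alpha$.
\end{proof}

\section{Proof of formula (\ref{main})}\label{s:proof}
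\subsection*{Replacing the polygon by a wedge.}
Fix a half-side of $P$. After an isometry depending continuously on $t$, it is the interval $(0,\ell)$, and $P$ coincides with the wedge $W=\{0<\arg x<\alpha\}$ in a neighborhood of $[0,\ell]$ whose width does not depend on $t$. Here $\alpha$ is the angle of $P$ at the adjacent vertex.

\begin{lemma}\label{local}
We have
\[
\int_0^\ell\!\!\int_0^\infty|b_P-b_W|\,d\tau\,dr\le C,\qquad
\int_0^\ell\!\!\int_0^\infty(b_P-b_W)\,v\,d\tau\,dr=\frac1{6\pi}\int_0^\ell(S_P-S_W)\,v\,dr .
\]
The last integral converges absolutely and is continuous in $t$.
\end{lemma}

\begin{proof}
The function $\xi=(x/\ell)^p$ maps $W$ onto the upper half-plane. Put
\[
Q=\{-d<\Re\xi<1+d,\ |\Im\xi|<d\},\qquad U=\{x\in W:\ \xi(x)\in Q\}.
\]
For a small $d>0$ independent of $t$, we have $U\subset P\cap W$, and the three domains coincide near each point of $(0,\ell)$.

Let $\Omega$ be $P$ or $U$, and regard its conformal map $z$ as a function of $\xi$ in the upper half of $Q$. By reflection, it extends to a univalent meromorphic function in $Q$. Every such function satisfies the Kraus--Nehari inequality \cite{Ne}, a consequence of the area theorem:
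\begin{equation}\label{KN}
|\{z,\xi\}|\le6\operatorname{dist}(\xi,\partial Q)^{-2}.
\end{equation}
The chain rule for the Schwarzian derivative gives
\begin{equation}\label{chain}
S_\Omega(r)-S_W(r)=\{z,\xi\}\,\frac{p^2}{\ell^2}\Big(\frac r\ell\Big)^{2p-2},\qquad \xi=(r/\ell)^p\in(0,1).
\end{equation}
Since $2p-2>-1$, the functions $S_P-S_W$ and $S_U-S_W$ are bounded in $L^1(0,\ell)$, uniformly in $t$.

Now write $b_P-b_W=(b_P-b_U)-(b_W-b_U)$. Both brackets are nonnegative by \eqref{mono}, so Lemma \ref{bubble} yields
\[
6\pi\int_0^\infty|b_P-b_W|\,d\tau\le(S_P-S_U)+(S_W-S_U),\qquad 6\pi\int_0^\infty(b_P-b_W)\,d\tau=S_P-S_W .
\]
Integration in $r$ proves the two formulas of the lemma.

By Carath\'eodory's kernel theorem \cite[\S1.4]{Po}, the normalized conformal map of $P_t$ is continuous in $t$, locally uniformly inside the polygon. So for $\Omega=P$, the function $\{z,\xi\}$ is continuous in $t$ at each point of the upper half of $Q$. By \eqref{KN} and Vitali's theorem, it is continuous in $t$ locally uniformly in all of $Q$. Substituting $r=\ell\rho$ and using \eqref{chain}, we obtain the last claim by dominated convergence.
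\end{proof}

\subsection*{The determinant as a constant term.}
For each fixed polygon, the heat trace $K(\tau)=\sum e^{-\tau\lambda_j}$ has an expansion
\[
K(\tau)=c_1\tau^{-1}+c_2\tau^{-1/2}+c_3+O(\tau)\qquad(\tau\to+0);
\]
see \cite{BS}. This is the fact that makes $\det\Delta_D$ well defined. We need neither the values of the $c_k$ nor any uniformity in $t$. Split the integral $\Gamma(s)\zeta(s)=\int_0^\infty\tau^{s-1}K(\tau)\,d\tau$ at $\tau=\eta$ and use $1/\Gamma(s)=s+\gamma s^2+O(s^3)$. This gives
\begin{equation}\label{T}
T(\eta):=\int_\eta^\infty K(\tau)\frac{d\tau}\tau=\frac{c_1}\eta+\frac{2c_2}{\sqrt\eta}-c_3(\gamma+\log\eta)-\log\det\Delta_D+O(\eta).
\end{equation}

\subsection*{Completing the proof.}
We have $T(\eta)=\sum_jE_1(\eta\lambda_j)$. By Lemma \ref{hadamard}, the $j$-th term is Lipschitz in $t$ with constant at most $Ce^{-\eta\lambda_j(0)/2}$. Hence $T(\eta)$ is Lipschitz in $t$, and for almost every $t$
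\begin{equation}\label{dT}
\delta T(\eta)=\sum_j\frac{e^{-\eta\lambda_j}}{\lambda_j}\int_{\partial P}(\partial_\nu u_j)^2\,v\,dl=\int_{\partial P}\int_\eta^\infty b_P\,v\,d\tau\,dl .
\end{equation}
Here we used $b_P=\sum_je^{-\tau\lambda_j}(\partial_\nu u_j)^2$; away from the vertices, the eigenfunction expansion of $H_P$ converges with all derivatives. Fubini's theorem applies because the terms of this series are nonnegative and, by Lemmas \ref{wedge} and \ref{local}, $b_P$ is integrable on $(\eta,\infty)\times\partial P$.

Let $\Phi(t)$ denote the right-hand side of \eqref{main}. By \eqref{real}, \eqref{J} and Lemma \ref{local}, it is well defined and continuous. On each half-side, insert $b_P=b_W+(b_P-b_W)$ into \eqref{dT} and apply Lemmas \ref{wedge} and \ref{local}. The two values of $\theta$ at $x_i$ add up to $\delta\alpha_i$, so summing over the half-sides and using \eqref{real} we get
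\[
\delta T(\eta)=\operatorname{Sing}(\eta)-\Phi(t)+R(t,\eta),\qquad
R(t,\eta)=O(\eta)-\sum_{\text{half-sides}}\int_0^\ell\!\!\int_0^\eta(b_P-b_W)\,v\,d\tau\,dr .
\]
The coefficients of $\operatorname{Sing}(\eta)$ are continuous in $t$. By Lemma \ref{local}, $R$ is bounded uniformly in $t$ and $\eta\le1$, and it tends to $0$ as $\eta\to0$ for each $t$. Integrating in $t$ and using dominated convergence, we obtain
\[
T(\eta)\Big|_{t=t_1}^{t=t_2}=\operatorname{Sing}(\eta)-\int_{t_1}^{t_2}\Phi(t)\,dt+o(1)\qquad(\eta\to+0).
\]
Compare this with \eqref{T} for the two polygons $P_{t_1}$ and $P_{t_2}$. An asymptotic expansion in $\eta^{-1}$, $\eta^{-1/2}$, $\gamma+\log\eta$ and $1$ has uniquely determined coefficients. Therefore
\[
\log\det\Delta_D\Big|_{t=t_1}^{t=t_2}=\int_{t_1}^{t_2}\Phi(t)\,dt .
\]
Since $\Phi$ is continuous, Theorem \ref{thm} follows. \qed

\section{Appendix: on the Hadamard formula}
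We prove Lemma \ref{hadamard}. Triangulate $P_0$ using its vertices. Let $\phi_t:P_0\to P_t$ be affine on each triangle, with $\phi_t(x_i(0))=x_i(t)$. For small $t$ this map is bi-Lipschitz. It pulls back the Dirichlet form and the $L^2$ product of $P_t$ to forms $q_t$ and $m_t$ on $H_0^1(P_0)$, whose coefficients are constant on each triangle and $C^1$ in $t$. The min-max principle gives $|\log\lambda_j(t)-\log\lambda_j(t')|\le C|t-t'|$ for all $j$.

Consequently, for almost every $t$ all the $\lambda_j$ are differentiable. Take such a value as the new origin $t=0$, and repeat the construction of $\phi_t$ there. Choose nonzero $t_k\to0$ and real $m_{t_k}$-orthonormal eigenfunctions $u_j^k$ with eigenvalues $\lambda_j(t_k)$. Along a diagonal subsequence, $u_j^k\to u_j$ weakly in $H_0^1$ and strongly in $L^2$ for every $j$. The $u_j$ are orthonormal eigenfunctions with eigenvalues $\lambda_j(0)$, so they form a basis. Dropping the index $j$, we get from the two eigenvalue equations
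\[
\big(\lambda(t_k)-\lambda(0)\big)\,m_{t_k}(u^k,u)=(q_{t_k}-q_0)(u^k,u)-\lambda(0)\,(m_{t_k}-m_0)(u^k,u).
\]
Divide by $t_k$ and pass to the limit. With the Lipschitz field $A=\partial_t\phi_t|_{t=0}$, this gives
\[
\delta\lambda=\int_P\Big[(|\nabla u|^2-\lambda u^2)\operatorname{div}A-2\,\nabla u\cdot(DA)\nabla u\Big]=\int_P\operatorname{div}X,
\]
where $X=(|\nabla u|^2-\lambda u^2)A-2(A\cdot\nabla u)\nabla u$; the second equality uses $-\nabla^2u=\lambda u$.

On the sides, $u=0$ and $X\cdot\nu=-(\partial_\nu u)^2v$. Near a vertex of angle $\pi/p$, separation of variables gives $u=\sum_{k\ge1}a_kJ_{kp}(\sqrt\lambda\,r)\sin kp\varphi$ with Bessel functions $J_{kp}$, whence $X=O(r^{2p-2})$. The flux of $X$ through an arc of radius $\epsilon$ about the vertex is thus $O(\epsilon^{2p-1})$, which tends to $0$ since $p>1/2$. The divergence theorem now yields \eqref{had}. \qed

\begin{thebibliography}{99}
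\bibitem{Al} O. Alvarez, \emph{Theory of strings with boundaries: fluctuations, topology and quantum geometry}, Nuclear Phys. B \textbf{216} (1983), 125--184.
\bibitem{AS} E. Aurell, P. Salomonson, \emph{On functional determinants of Laplacians in polygons and simplicial complexes}, Comm. Math. Phys. \textbf{165} (1994), 233--259. Section numbers refer to arXiv:hep-th/9304031.
\bibitem{AS2} E. Aurell, P. Salomonson, \emph{Further results on functional determinants of Laplacians in simplicial complexes}, arXiv:hep-th/9405140.
\bibitem{BS} M. van den Berg, S. Srisatkunarajah, \emph{Heat equation for a region in $\mathbb R^2$ with a polygonal boundary}, J. London Math. Soc. (2) \textbf{37} (1988), 119--127.
\bibitem{CJ} H. S. Carslaw, J. C. Jaeger, \emph{Conduction of Heat in Solids}, 2nd ed., Oxford, 1959.
\bibitem{Du} J. Dub\'edat, \emph{SLE and Virasoro representations: localization}, arXiv:1312.1562.
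\bibitem{Ev} L. C. Evans, \emph{Partial Differential Equations}, 2nd ed., Amer. Math. Soc., 2010.
\bibitem{Kac} M. Kac, \emph{Can one hear the shape of a drum?}, Amer. Math. Monthly \textbf{73} (1966), no.~4, part II, 1--23.
\bibitem{Ka} V. Kalvin, \emph{Determinants of Dirichlet and Neumann Laplacians on constant curvature surfaces with geodesic polygonal boundary}, arXiv:2610.35383.
\bibitem{KK} A. Kokotov, D. Korikov, \emph{On a polygon version of Wiegmann-Zabrodin formula}, arXiv:2503.13718.
\bibitem{LSW} G. Lawler, O. Schramm, W. Werner, \emph{Conformal restriction: the chordal case}, J. Amer. Math. Soc. \textbf{16} (2003), 917--955.
\bibitem{LVWW} G. Lawler, F. Viklund, Y. Wang, C. Wolfram, \emph{The Brownian bubble tea}, arXiv:2610.17990.
\bibitem{LW} G. Lawler, W. Werner, \emph{The Brownian loop soup}, Probab. Theory Related Fields \textbf{128} (2004), 565--588; arXiv:math/0304419.
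\bibitem{Ne} Z. Nehari, \emph{The Schwarzian derivative and schlicht functions}, Bull. Amer. Math. Soc. \textbf{55} (1949), 545--551.
\bibitem{Po} Ch. Pommerenke, \emph{Boundary Behaviour of Conformal Maps}, Springer, 1992.
\bibitem{Wa} G. N. Watson, \emph{A Treatise on the Theory of Bessel Functions}, 2nd ed., Cambridge, 1944.
\bibitem{WZ} P. Wiegmann, A. Zabrodin, \emph{Dyson gas on a curved contour}, J. Phys. A \textbf{55} (2022), 165202; arXiv:2111.09941.
\end{thebibliography}

\end{document}
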